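# On the Computability of Stochastically Stable Outcomes of Multiagent Learning in Repeated Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Stochastic stability selects among the equilibria of a game by letting the learners' mistake probability vanish. Its predictions are usually stated for all large memories, but the known general algorithms treat one memory length at a time, at exponential cost. We determine how far large-memory predictions can be computed for Young's adaptive learning in two-player games. For every game, and all but countably many ratios of memory to sample size, the normalized stochastic potentials converge (along an arithmetic progression of sample sizes, if the game is degenerate). We give an algorithm that approximates the limits with certified error. The exceptions cannot be removed: at every prescribed rational ratio greater than 1, it is undecidable which of two conventions is selected for all large memories. Selection is also undecidable in the large-population model of Kandori, Mailath and Rob.

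## 1 Introduction

When a repeated game has several equilibria, which one will learning agents play in the long run? The standard answer is due to Foster and Young (1990), Kandori, Mailath and Rob (1993), and Young (1993). Let the agents err with probability $\epsilon$, so that play forms a Markov process with a unique stable distribution $v_\epsilon$. The prediction is the *stochastically stable distribution* $\lim_{\epsilon\to0}v_\epsilon$.

In Young's model, each player remembers the last $m$ periods and best-responds to a sample of $s$ of them. Suppose, for example, that two players earn 5 if both use DVORAK keyboards, 4 if both use QWERTY, and 0 otherwise. For $s\le m/2$, it takes $\lceil 4s/9\rceil$ mistakes to overturn QWERTY and $\lceil 5s/9\rceil$ to overturn DVORAK. So DVORAK is selected *for all large $s$ and $m$*. The selection theorems of the field have this form, since the agents' memory is seldom known exactly.

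Such theorems cover special classes of games. Young (1993) showed that the risk-dominant convention is selected in $2\times2$ coordination games, and Holdahl and van den Nouweland (2023) extended this to all $s<m$. Ellison (2000) gives sufficient conditions in larger games. For small $s/m$, Young (1998), building on Hurkens (1995), identifies the candidates for selection in generic games. In population models whose mistake costs vary continuously, Sandholm and Staudigl (2016) reduce the large-population limit to optimal control.

Wicks and Greenwald (2005) proposed computing the prediction instead. They gave an exact algorithm for the stochastically stable distribution of an explicitly listed process (see also Betz and Le Roux, 2016). But a $k\times k$ game yields $k^{2m}$ states, and their experiments stop at $m=4$. This leaves two questions. Does an arbitrary game have a large-memory prediction, and can it be computed from the payoffs?

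We answer both.

- For every two-player game, the normalized stochastic potentials have computable limits as $s\to\infty$ and $m/s\to\rho$, for all but countably many $\rho>1$. There are no exceptions once $\rho$ is large relative to the number of actions (Theorem 4.4).
- For every fixed rational $\rho>1$, including Young's $m=2s$, no algorithm can tell which of two conventions is selected for all large $s$. This holds even when one of them is promised to win by a margin linear in $s$ (Theorem 5.8). For a single $s$, the problem is PSPACE-complete (Theorem 5.9).
- Large-population selection is undecidable for best-response learning with mutations (Theorem 6.1).

Earlier hardness results for learning concern succinctly described games (Fabrikant and Papadimitriou, 2008) or individual replicator trajectories (Andrade, Frongillo and Piliouras, 2023). Our games are explicit matrices, and our processes are ergodic, so the initial state plays no role. A similar contrast between undecidability and decidability under small perturbations is known for hybrid systems (Fränzle, 1999; Asarin and Bouajjani, 2001).

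Section 2 outlines our two constructions, and Section 3 defines the model. Section 4 develops the algorithm. Sections 5 and 6 prove the impossibility results.

## 2 The Constructions at a High Level

Long-run probabilities are governed by the least number of mistakes needed to pass between states. Both constructions rest on one observation: longer memory can only lower that number, because it offers more samples.

The first construction "stretches" a path. We cut it into short blocks, rescale the number of times each action occurs in each block, and round. A little extra memory absorbs the rounding errors, however long the path is. Every large instance is thereby trapped between two instances of fixed size with slightly different ratios $m/s$. The gap between them closes except at the jumps of a monotone function of the ratio.

The second construction places a jump at a chosen ratio. Each player writes the configurations of a machine in consecutive blocks of play, and the other player's best responses check them. The blocks just fill the memory, so showing two versions of a configuration requires mistakes. A few mistakes can still fake one execution. We therefore make the machine run repeatedly, with each execution earning progress no greater, up to a constant, than the cost of faking it.

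## 3 Adaptive Learning

Fix a two-player game with rational payoffs and $N$ actions in total, and fix $s<m$. A *state* lists the last $m$ action profiles. In each period, each player independently samples $s$ of the opponent's last $m$ plays, uniformly without replacement. With probability $1-\epsilon$ the player chooses uniformly among the best responses to the sample, and otherwise uniformly among all actions.

An action is *available* if it is a best response to some sample. A play of an available action is *deliberate*, and any other play is a *mistake*. A *convention* is a state consisting of $m$ repetitions of a strict Nash equilibrium. The *resistance* $r(h,X)$ is the least number of mistakes on a path from the state $h$ to the set $X$.

For nonempty $X$ we have $v_\epsilon(X)=\Theta(\epsilon^{I(X)})$ for an integer $I(X)\ge0$, the *stochastic potential* of $X$. We identify an action $a$ with the set of states at which it is available, and we consider $I(a)$ only when $a$ is a best response to some mixed strategy. Thus $I(a)=0$ iff $a$ is played with positive frequency under the stochastically stable distribution. Subscripts $m,s$ are added when needed.

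### 3.1 Potentials

The following is a form of the standard formula of Freidlin and Wentzell (1984).

**Lemma 3.1** *Suppose that the set $W$ can be reached from every state without mistakes. Let $\Gamma(w)$ be the least weight of a spanning tree of $W$ directed toward $w$, with edge weights $r$. Then*
$$I(X)=\min_{w\in W}\,[\Gamma(w)+r(w,X)]-\min_{w\in W}\Gamma(w).\tag{1}$$

**Proof 3.1** The probability of a transition has order $\epsilon^j$, where $j$ is its number of mistakes. Stationarity therefore gives $I(h')\le I(h)+r(h,h')$.

Eliminate the states outside $W$, as in the quotient construction of Wicks and Greenwald. On $W$, $v_\epsilon$ is proportional to the stable distribution of the process watched on $W$. For $h\notin W$, we have $v_\epsilon(h)=\sum_w v_\epsilon(w)G(w,h)$, where $G(w,h)$ is the expected number of visits to $h$ on an excursion from $w$.

The expected time to reach $W$ stays bounded as $\epsilon\to0$. Erasing loops thus shows that the exponents of $G$, and of the watched transitions, are the least resistances of paths with interior outside $W$. Hence $I(h)=\min_w[I(w)+r(w,h)]$, and in particular $\min_W I=0$.

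By the Markov Chain Tree Theorem, $I(w)$ is, up to an additive constant, the least weight of a tree directed toward $w$ in the watched process. Replacing edge weights by shortest-path distances does not change this minimum, since the union of the corresponding paths contains such a tree. □

### 3.2 Samples

Let $P_a$ be the polytope of mixed strategies to which $a$ is a best response. Let $D$ be a common denominator of the vertices of all the $P_a$.

Call the game *nondegenerate* if every point of every $P_a$ is a limit of points with the same support to which $a$ is the unique best response. This is a generic property. It holds whenever all square submatrices of each matrix of payoff differences $(u(a,c)-u(a',c))_{a'\ne a,\,c}$ are nonsingular, because the tight payoff constraints at a point are then independent on its support.

Call $s$ *regular* if the game is nondegenerate or $D$ divides $s$. Some such restriction is needed, since an action may be a best response only to $(\frac12,\frac12)$.

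**Lemma 3.2** *Given $0<\delta<1$, one can compute $\gamma>0$ and $s_0$ with the following property. If $s\ge s_0$ is regular, $\sigma\in P_a$, and the opponent's last $m$ plays include at least $s((1+\delta)\sigma_c-\gamma)$ copies of each action $c$, then $a$ is available.*

**Proof 3.2** Let $V$ bound the number of vertices of each $P_a$. Fix an integer $Q\ge3V/\delta$, and put $\gamma=\delta/(6QD)$.

Write $\sigma=\sum_p\alpha_pp$ as a convex combination of vertices. Choose nonnegative integers $k_p\le(1+\delta/3)Q\alpha_p$ with sum $Q$, and let $\tau=\sum_pk_pp/Q$. Then $\tau\in P_a$ and $\tau\le(1+\delta/3)\sigma$. If $\tau_c>0$, then $\sigma_c\ge1/(2QD)$, so the memory holds at least $s(\tau_c+\gamma)$ copies of $c$.

It remains to find an integer point of $sP_a$ that is supported within the support of $\tau$ and lies within $\gamma s$ of $s\tau$ in each coordinate. If $D\mid s$, round the weights $k_p/Q$ up or down to multiples of $D/s$, preserving their sum. This moves each coordinate of $s\tau$ by at most $VD$. If the game is nondegenerate, round a nearby rational point, with the same support, at which $a$ is the unique best response. Only finitely many $\tau$ arise, so a computable $s_0$ suffices. □

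## 4 The Stretching Construction

Fix rationals $1<\rho_0\le2<\rho_1$. In this section, sample sizes are regular and exceed a computable threshold, and $m/s\ge\rho_0$.

### 4.1 Cycles

We first find a set $W$ for Lemma 3.1 whose size does not grow with $m$. Choose a rational $\kappa>0$ and an integer $q$ with $(1+4\kappa)(q+1)/q\le\rho_0$.

Define a map on words of $q$ profiles. It appends each player's least-indexed best response to the opponent's frequencies in the word, and then deletes the first profile. Its finitely many periodic orbits give periodic sequences of profiles, which we call *cycles*. Every strict equilibrium gives a cycle of period 1.

A *run* repeats one profile for a number of periods between $(1+\kappa)s/q$ and $(1+4\kappa)s/q$. A *tour* of a cycle $C$ plays the profiles of $C$ in order, one run each. We identify $C$ with the set of states occurring in its two-sided infinite tours.

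**Lemma 4.1** *Tours contain no mistakes. Any two states of a cycle can be reached from one another without mistakes, and from every state some cycle can be reached without mistakes.*

**Proof 4.1** Any $q+1$ runs fit in memory. After $q$ runs, Lemma 3.2 with $\delta=\kappa$ shows that the profile prescribed by the map is available throughout a further run. Since run lengths may be chosen freely, the first two claims follow.

From an arbitrary state, best responses to the last $s$ plays remain available for a whole run. Play $q$ such runs, and then follow the map until the state belongs to a cycle. □

Take one state from each cycle as $W$ (listing a state twice does not affect Equation 1). Call a cycle or an action a *target*. Then the potential of each action or convention is a fixed, continuous, positively homogeneous function of the finitely many resistances $r_{m,s}(C,X)$ from cycles to targets. These resistances are at most $2m$.

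### 4.2 Changing the Parameters

**Lemma 4.2** *Given $\delta>0$, one can compute $s_0(\delta)$ such that, if $s,s'\ge s_0(\delta)$ and $(1+\delta)m/s\le m'/s'\le\rho_1$, then*
$$\frac{r_{m',s'}(C,X)}{s'}\le(1+\delta)\,\frac{r_{m,s}(C,X)}{s}$$
*for every cycle $C$ and target $X$.*

**Proof 4.2** We may assume $\delta\le\kappa$. Take $\gamma$ from Lemma 3.2 applied to $\delta/4$. For an integer $j$, put
$$b=\left\lceil\frac{(1+2\kappa)s}{qj}\right\rceil,\qquad b'=\left\lfloor\frac{(1+\delta/2)\,b\,s'}{s}\right\rfloor,\qquad f=\frac{b'}b,\qquad J=\left\lceil\frac mb\right\rceil.$$
Note that $J\le\rho_1qj+1$. By choosing $j$ large, and then $s_0$ large, we ensure that
$$1+\frac\delta4\le\frac{fs}{s'}\le1+\frac\delta2,\qquad b'+2J\le\gamma s',\qquad 4b'\le\delta s'.$$
We also ensure that every length from $jb$ to $(j+1)b$ is a run length for $s$, and that $jb'$ is one for $s'$.

Take a cheapest path from $C$ to $X$ for $(m,s)$. By Lemma 4.1, we may suppose that it is preceded by an infinite tour with complete runs of length $jb$. Divide time into blocks of length $b$ aligned with these runs.

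Extend the path forever without mistakes, as follows. If $X$ is an action, play it next. If $X$ is a cycle, continue with a tour, adjusting one run so that all later runs have length $jb$ and are aligned with the blocks.

Now replace each block by one of length $b'$. Blocks of the initial tour keep their constant profiles. In any later block, if a player used an action $n_1$ times deliberately and $n_2$ times by mistake, the player now uses it $\lfloor fn_1\rfloor+\lfloor fn_2\rfloor$ times. Remaining periods are filled with available actions.

Suppose $a$ was played deliberately in old block $k$, in response to a sample with frequencies $\sigma$. Old blocks $k-J,\dots,k-1$ contain at least $s\sigma_c-b$ copies of each opposing action $c$. Their replacements therefore contain at least
$$fs\sigma_c-b'-2J\ge s'\big((1+\delta/4)\sigma_c-\gamma\big)$$
copies. They stay in memory throughout new block $k$, because $(J+1)b'\le fm+2b'\le m'$. By Lemma 3.2, $a$ is available throughout that block.

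Hence the new path has at most $f\,r_{m,s}(C,X)$ mistakes. It reaches $X$: a target action becomes available, and an aligned tour is carried to a tour. □

When sampling is sparse, the memory length does not matter at all. The argument is in the spirit of Young's (1998) treatment of small $s/m$.

**Lemma 4.3** *For fixed $s$, $r_{m,s}(C,X)$ is the same for all $m\ge(2N+4)s$.*

**Proof 4.3** Let $m$ and $m'$ be two such memories, and take a cheapest path for $m'$. Precede it by a finite tour consisting of $q$ initial runs and at least $m'$ further periods. Follow it by a deliberate play of $X$, or by a tour through every profile of $X$.

List both players' actions in order of their first deliberate use after the initial runs. Each first use responds to a sample made of plays from the initial runs, mistakes, and actions listed earlier.

With memory $m$, start from a state of $C$ that ends in the same $q$ initial runs. Make the mistakes of the old path first, keeping at most $s$ copies of each action. Then play each listed action $s$ times, in order. A player with no prescribed action plays any available one. If $X$ is a cycle, finish with $q$ runs of it.

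Including the initial runs, this takes at most $2s+Ns+Ns+2s\le m$ periods, so nothing is forgotten. Every listed action is therefore available from its turn onward. Continuing the final tour if necessary, we reach $X$ with no additional mistakes. Now exchange $m$ and $m'$. □

### 4.3 The Large-Memory Limit

**Theorem 4.4** *For every two-player game with rational payoffs, there is a countable set $E\subset(1,2N+4]$ with the following property. If $\rho\in(1,\infty]\setminus E$ and $X$ is an action or a convention, then $I_{m,s}(X)/s$ converges as $s\to\infty$ through regular values and $m/s\to\rho$. The limit is the same for all $\rho>2N+4$. For rational $\rho\notin E$, Algorithm 1 computes it to any tolerance.*

**Algorithm 1** Large-memory potentials at ratio $\rho$, to tolerance $\xi$.

1. Choose $\rho_0<\rho<\rho_1$ as above, and list the cycles.
2. Choose a rational $\delta>0$ with $(1+\delta)^3\rho_0<\rho<\rho_1/(1+\delta)^3$.
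3. Choose a regular $s\ge\max(s_0(\delta),1/\delta)$. Set $m^-=\lfloor\rho s/(1+\delta)^2\rfloor$ and $m^+=\lceil(1+\delta)^2\rho s\rceil$.
4. For each cycle $C$ and target $X$, use shortest paths to compute the interval
$$\left[\frac{r_{m^+,s}(C,X)}{(1+\delta)s},\ \frac{(1+\delta)\,r_{m^-,s}(C,X)}{s}\right].$$
5. Evaluate Equation 1 on these intervals. If all resulting intervals have width below $\xi$, return them. Otherwise, halve $\delta$ and go to step 3.

**Proof 4.4** Fix $\rho_0$, $\rho_1$, a cycle and a target. For $\rho_0<\rho<\rho_1$, let $\underline r(\rho)$ and $\overline r(\rho)$ be the lower and upper limits of $r_{m,s}/s$ as $s\to\infty$ and $m/s\to\rho$. Letting $\delta\to0$ in Lemma 4.2 gives
$$\overline r(\rho')\le\underline r(\rho)\qquad\text{whenever }\rho<\rho'.\tag{2}$$
The open intervals $(\underline r(\rho),\overline r(\rho))$ are thus disjoint, so only countably many are nonempty. Let $E$ collect the corresponding ratios, over all cycles, targets and rational $\rho_0,\rho_1$.

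Above $2N+4$, both functions are constant by Lemma 4.3, so they agree by Equation 2. Lemma 4.3 also covers $\rho=\infty$. Equation 1 now gives the claims about convergence.

By Lemma 4.2, the interval in step 4 contains $r_{m',s'}(C,X)/s'$ for every regular $s'\ge s$ and every $m'$ with $\rho/(1+\delta)\le m'/s'\le(1+\delta)\rho$. So any output is valid for all these parameters. If $\rho\notin E$, both endpoints tend to the same limit as $\delta\to0$, and the algorithm stops. □

## 5 Games That Compute

We now show that every rational ratio greater than 1 is exceptional for some games, and that no other algorithm can handle those games.

### 5.1 Linear Automata

Let $\Omega=\{x\in\mathbb R^d: x\ge0,\ |x|_1\le1\}$ be the set of values of $d$ registers. A *linear automaton* is a finite directed graph without parallel edges, with a rational polytope $Q_{kk'}\subseteq\Omega\times\Omega$ on each edge $(k,k')$. Its vertices are *control states*, among them *start* and *accept*.

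A *computation* is a walk $k_0,\dots,k_T$ from start to accept, together with pairs $(y_j,x_{j+1})\in Q_{k_jk_{j+1}}$. Thus $x_j$ is written on entering $k_j$, and $y_j$ is read on leaving it. The *noise* of the computation is $\sum_{0<j<T}|x_j-y_j|_1$. It is *exact* if its noise is 0. We always give accept an unconstrained loop, which does not affect the least possible noise.

Fix a two-counter machine for which halting from the counter values $(e,0)$ is undecidable (Minsky, 1967). Each nonhalting instruction either increments a counter, or tests a counter and decrements it if it is nonzero. We may assume that the two outcomes of a test lead to different instructions.

**Lemma 5.1** *From $e$ one can compute a linear automaton, whose numbers of registers, states and constraints do not depend on $e$, such that:*

*(a) if the machine halts, then for every large real $u$ there is an exact computation with entries in $u^{-1}\mathbb Z$, of length bounded independently of $u$;*

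*(b) otherwise, every computation has noise at least $1/6$.*

**Proof 5.1** The registers are progress $z$, a unit $\eta$, a reward $w$, and counters $c_1,c_2$. The control states are start, accept, a *hub*, and the instructions. The edges are as follows, where primes denote written values and unmentioned registers are unconstrained.

- Start to hub: $z'=0$.
- Hub to the first instruction: $z'=z$, $w'=\eta'$, $c_1'=e\eta'$, $c_2'=0$.
- Between instructions: $z'=z$, $\eta'=\eta$, $w'=w/2$. The counter concerned satisfies $c_i'=c_i+\eta$, $c_i'=c_i-\eta$, or $c_i'=c_i=0$, as appropriate. The other is unchanged.
- Halt to hub: $z'=z+w$.
- Hub to accept: $z\ge1/2$.

Suppose the machine halts in $T$ steps, with the sum of its counters never above $Z$. Choose $\eta\in2^Tu^{-1}\mathbb Z$ between $1/(8(Z+2))$ and $1/(4(Z+2))$. Repeating the execution until $z\ge1/2$ proves (a).

For (b), consider a passage from the hub back to the hub, with $T$ edges between instructions. Let $\eta_0$ be its initial unit and $\zeta$ its noise. The unit stays within $\zeta$ of $\eta_0$. Hence $|c_i-n_i\eta_0|\le(T+1)\zeta$ throughout, where $n_i$ is the integer obtained by applying the walk's increments and decrements to the initial counter value.

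If $(T+1)\zeta<\eta_0$, then $n_i$ is never negative, and $c_i=0$ only when $n_i=0$. The walk would then be a true halting execution. So $\eta_0\le(T+1)\zeta$, and the reward collected is at most $2^{-T}\eta_0+\zeta\le2\zeta$. Allowing also for noise in $z$, the final progress is at most three times the total noise. □

### 5.2 From Rules to Payoffs

We build symmetric games in which every action displays a *letter*, and a player's payoff depends on the opponent's action only through its letter. Four letters are special: *blank*, *seed*, $Y$ and $B$. Let $\sigma$ denote a distribution on letters.

Fix an integer $q\ge1$ and a rational $0<\theta\le1/(10q)$. A *rule* $i$ consists of a set $T_i$ of permitted letters, excluding $Y$ and $B$; a rational polytope $\Pi_i$ of distributions supported on $T_i$; and a set of output letters, excluding blank, seed and $B$. A list of rules $1,\dots,R$ is *separated* if every $\sigma\in\Pi_i$ has weight at least $\theta$ on nonblank letters, and weight at least $1/q$ outside $T_{i'}$ for each $i'<i$.

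Write $\beta(\sigma)=\sigma(B)+q\sigma(Y)-1+5\theta/2$.

**Lemma 5.2** *From a separated list one can construct, in polynomial time, a symmetric game with the following actions and properties.*

*(a) For each rule $i$ and each of its outputs, a* rule action *displays that output. It is a best response iff $\sigma\in\Pi_i$.*

*(b) One action displays seed, and it is never a best response.*

*(c) An action $B$ displays $B$. It is the unique best response if $\beta>0$, and it is not a best response if $\beta<0$.*

*(d) All other actions display blank, and one of them is a best response whenever $\beta\le0$. Among them is an action $A$ that is the unique best response to blank.*

**Proof 5.2** Describe each $\Pi_i$ within the simplex of all letters by affine inequalities $g\le0$, with $|g|\le1$ there. Include $g=0$ among them. Put $K=4R/\theta$, and define payoffs by Game 1. They are affine in $\sigma$, so they come from a payoff matrix.

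**Game 1: The game of a list of rules**

| Action | Letter | Payoff against $\sigma$ |
|---|---|---|
| $A$ | blank | $K(\theta-1+\sigma(\text{blank}))$ |
| $B$ | $B$ | $K\beta(\sigma)$ |
| idle | blank | $0$ |
| seed | seed | $-1$ |
| rule action of $i$ | its output | $f_i=2(R-i)-K(1-\sigma(T_i))$ |
| guard for a constraint $g$ of $i$ | blank | $f_i+g$ |

Outside $\Pi_i$, a guard beats the actions of rule $i$. On $\Pi_i$, these actions earn $2(R-i)\ge0$, and their guards earn no more. Later rules and their guards earn less. By separation, every other action earns at most 0. This proves (a), and (b) is clear.

If $\beta>0$, then $\sigma(B)+\sigma(Y)\ge1/(2q)$, so only $B$ has positive payoff. If $\beta<0$, idle beats $B$. This proves (c). If $\beta\le0$, idle does at least as well as $B$, and each rule action ties with its guard $g=0$. Finally, against blank, $A$ earns $4R$ and every other action earns less than $2R$. □

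### 5.3 The Rules

Fix a rational $\rho>1$, and write $\rho=(L+1)/q$ with $7\le q<L$. Given an automaton and a rational $0<\nu\le1$, put
$$H=L(L+4),\qquad\theta=\frac{\nu}{100\,q(L+4)}.$$
We consider $s\ge100/\theta$ and $m=\lfloor\rho s\rfloor$. Writing $\ell=s/q$, we have
$$m\le(L+1)\ell<m+1.$$

Play is meant to proceed in *generations* $1,2,\dots$, each about $\ell$ periods long. Generation $n$ has the *label* $\langle n\rangle$, where $\langle n\rangle=n$ for $n\le2H$ and $\langle n\rangle=\langle n-H\rangle$ otherwise.

Each nonspecial letter consists of a label, a control state, an index in $\{0,\dots,d\}$, and a copy number in $\{1,2\}$. A collection of letters with one label *encodes* $(k,x)$ if all have control state $k$, the two copies of each index occur equally often, and each index $i\ge1$ occurs $\ell x_i$ times in total. Index 0 is padding.

The rules of generation $n$ output all letters with label $\langle n\rangle$. They place the following demands on a sample.

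1. **For $n\le L$,** there is one rule. It permits blanks, seeds, and labels below $n$. It demands at least $\theta s$ seeds, and at least $\ell$ letters with each positive label among $n-1$ and $n-2$.
2. **For $L<n\le H+1$,** there is one rule. It permits the labels $\langle n-L\rangle,\dots,\langle n-1\rangle$. It demands at least $\ell$ letters with label $\langle n-j\rangle$ for each $j\in\{1,2,L-3,L-2,L-1,L\}$.
3. **For $n\ge H+2$,** there is one rule for each edge $(k,k')$ and each control state $k''$, with $k=\text{start}$ if $n=H+2$. It is as in case 2, except that the labels $\langle n-2\rangle,\langle n-1\rangle,\langle n-L\rangle$ are permitted only with control states $k,k',k''$, respectively. The letters with the first two of these labels must encode $(k,y)$ and $(k',x)$, for some $(y,x)\in Q_{kk'}$. If $k''=\text{accept}$ and $n>H+L$, the rule also outputs $Y$.

These demands are linear in the sample's frequencies, with coefficients independent of $s$. For $n>2H+L$, the rules of generations $n$ and $n-H$ coincide. We therefore list the rules for $n\le2H+L$, in order of increasing $n$.

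The list is separated. The label $\langle n-1\rangle$ is not permitted by any earlier rule of case 1. Suppose $n,n'>L$, and a rule of generation $n'$ permits both $\langle n-1\rangle$ and $\langle n-L\rangle$. Then $n\equiv n'\pmod H$ and $\langle n-L\rangle=\langle n'-L\rangle$, so $n=n'$. Finally, different rules of one generation demand different control states.

We now study adaptive learning in the game given by Lemma 5.2. We write $A$ and $B$ also for the conventions $(A,A)$ and $(B,B)$.

**Lemma 5.3** *The conventions $A$ and $B$ are the only closed classes of the unperturbed process, and $r(B,A)=p$, where $p=\lceil5\theta s/2\rceil$.*

**Proof 5.3** From any state, let each player sample the last $s$ plays, choosing a blank best response if there is one and $B$ otherwise. After $s$ periods, a player displays blank iff the opponent's last $s$ plays include at least $p$ blanks.

If both players' counts of blanks are below $p$, they stay so, and play reaches $B$. If both are at least $p$, they stay so, and play reaches $A$. If neither case ever occurs, exactly one blank is played per period, so eventually one count is at least $s/2\ge2p$. But then both counts are at least $p$ after $p$ more periods.

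Starting from $B$, fewer than $p$ mistakes leave $B$ the only available action. On the other hand, $p$ consecutive blanks by one player make both counts at least $p$ after $p$ more periods. □

**Lemma 5.4** *If there is an exact computation of length $T$ with entries in $(2/\ell)\mathbb Z$, then*
$$r(A,B)\le2\lceil\theta s\rceil+4(L+1)(H+T+L).$$
*The second term can be omitted if $\ell$ is an even integer.*

**Proof 5.4** Both players play $\lceil\theta s\rceil$ seeds, followed by blocks of length $\ell'=2\lceil\ell/2\rceil$. Block $n$ has label $\langle n\rangle$. Blocks before $H$ encode $(\text{start},0)$. Block $H+j$ encodes the $j$th configuration, where the computation is extended by looping at accept. The last block, number $H+T+L$, consists of $Y$'s instead.

Throughout the first $L$ blocks, the seeds remain in memory, and at least $s$ remembered plays precede the current block. So these blocks can be played deliberately.

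In a later block, a suitable sample exists as long as the preceding $L$ blocks are in memory: take the six demanded blocks whole, and fill up from the others. This fails in at most $(L+1)\ell'-m-1<2(L+1)$ periods of the block, and never if $\ell'=\ell$.

After the block of $Y$'s, let both players play $B$ forever. The last $s$ plays always have $\beta>0$, so this costs nothing. □

### 5.4 Cheap Paths Are Computations

Consider any path from $A$ to $B$ with fewer than $\mu=3\theta s$ mistakes. When the action $B$ first becomes available, the relevant sample has $\beta\ge0$ and fewer than $\mu$ letters $B$. It therefore has more than $\mu$ letters $Y$. Cut the path at the first deliberate $Y$.

Call a deliberate play of a rule action a *step*, and fix for each step a sample to which it responds. We shall assign a generation to each step. When a step's rule demands $\ell$ letters of generation $h$, the plays in its sample with label $\langle h\rangle$ form a *full set* of generation $h$.

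A full set belongs to one player, lies within $m$ consecutive periods, and contains more than $\ell-\mu$ steps. Since $(L+2)\mu<\ell$, we have the following packing bound.

> $(*)$ No $m$ consecutive plays of one player contain the steps of full sets of $L+2$ different generations.

Let $g(t)$ be the largest generation of a step before period $t$, or 0 if there is none. Put $\lambda_n=\max(2,\ L+4-\lfloor(n-1)/L\rfloor)$.

**Lemma 5.5** *Generations can be assigned to steps so that:*

*(a) a step of generation $n$ uses a rule of generation $n$, and any step in its sample with label $\langle n-j\rangle$, $1\le j\le L$, has generation $n-j$;*

*(b) a step of generation $n$ in period $t$ satisfies $g(t)\le n+\lambda_n$;*

*(c) before a player makes a step of generation $n$, that player has played full sets of generations $1,\dots,n-2$, and the opponent has played full sets of generations $1,\dots,n-1$;*

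*(d) the generations of steps within $m$ consecutive periods differ by at most $2L+7$.*

**Proof 5.5** Suppose (a) and (b) hold for all steps before period $t$. We first derive (c) and (d) for those steps.

The sample of a step of generation $n$ contains the opponent's full sets of generations $n-1$ and $n-2$, when these numbers are positive. The former contains a step, so (c) follows by induction on $n$.

For (d), take a step of generation $h$ in $[t-m,t)$. By (b), no step of generation above $h+\lambda_h$ precedes it. By (c), each player's plays in $[t-m,t)$ then contain the steps of full sets of generations $h+\lambda_h+1,\dots,g(t)-2$. By $(*)$, $g(t)\le h+\lambda_h+L+3\le h+2L+7$.

Now consider a step by player $i$ in period $t$.

*Case 1: its rule has generation $n\le L$.* Assign it generation $n$. Labels up to $H$ determine their generations, so (a) holds.

For (b), we may assume $g(t)\ge3$. By (c), both players have made steps of generation 1, so each has played at least $\theta s$ seeds. All seeds are mistakes, so each player plays fewer than $2\theta s$ seeds on the whole path. Hence any two steps by $i$ under rules of case 1 sample a common seed, and are fewer than $m$ periods apart.

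In particular, all of $i$'s steps of generation 1 come after $t-m$. By (c), so do all of $i$'s steps of generation at least 3. Applying $(*)$ to generations $3,\dots,g(t)-2$ gives $g(t)\le L+5\le n+\lambda_n$.

*Case 2: its rule is listed under a generation $n_0>L$.* The sample contains a step with label $\langle n_0-L\rangle$, say of generation $h$. Assign the new step generation $n=h+L$. Generations $n$ and $n_0$ have the same rules.

A sampled step with label $\langle n-j\rangle$ has generation congruent to $n-j$ modulo $H$. By (d), that generation is within $3L+7<H$ of $n-j$. This proves (a).

Put $\lambda=\max(\lambda_h,3)$. The opponent's plays in $[t-m,t)$ contain the sampled full sets of generations $h,\dots,h+3$. By (b) and (c), they also contain the steps of full sets of generations $h+\lambda+1,\dots,g(t)-2$. By $(*)$,
$$4+(g(t)-2-h-\lambda)\le L+1.$$
Thus $g(t)\le n+\lambda-1=n+\lambda_n$, which is (b). □

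For $n\ge H-L$ we have $\lambda_n=2$, so these generations occur almost in order. This permits an exact count. Suppose the final $Y$ is played by player $i$ and has generation $n^*$. Then $n^*>H+L$.

**Lemma 5.6** *For $H\le j\le n^*-L$, let $U_j$ be the union of the full sets of generation $j$ played by $i$'s opponent. There are integers $0\le\mu_j<\mu$ such that*
$$|U_j|\le\ell+1+\mu_j\qquad\text{and}\qquad\sum_j\mu_j\le8(L+4)\mu.$$

**Proof 5.6** Let $n=j+4\le n^*-2$. By Lemma 5.5(c), player $i$ has a full set $F$ of generation $n$. Let its first and last steps occur in periods $t_0$ and $t_1$. Let $\mu_j$ count all mistakes in $[t_1-2m,\,t_1+m]$.

Choose one of the opponent's full sets for each generation $h\in\{n-L,\dots,n-1\}\setminus\{j\}$. For $h\le n-L+3$, take it from the sample of $i$'s step at $t_1$. For larger $h$, take one played before $t_0$, using (c).

All steps of these $L-1$ sets, and of $U_j$, lie in $[t_1-m,t_0)$. For the lower bound, the sample at $t_1$ contains a step of generation $n-L$, and by (b) no step of generation above $n-L+2$ precedes that step. For the upper bound, $g(t_0)\ge n-1$, so by (b) every step of generations $n-L,\dots,n-4$ precedes $t_0$.

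All steps of $F$ but one lie in $[t_0,t_1)$. The mistakes in $F$, in $U_j$ and in the chosen sets are distinct, and all are counted by $\mu_j$. Counting the periods of $[t_1-m,t_1)$ gives
$$(L-1)\ell+|U_j|+(\ell-1)-\mu_j\le m\le(L+1)\ell,$$
which is the first claim.

A given mistake is counted by $\mu_j$ only if $t_1$ lies in a certain interval of $3m+1$ periods. By (d), that interval contains steps of at most $4(2L+8)$ generations. This gives the second claim. □

**Lemma 5.7** *If every computation has noise at least $\nu$, then $r(A,B)\ge3\theta s$.*

**Proof 5.7** Otherwise there is a path as above. For $H\le j<n^*-L$, choose a step of player $i$ of generation $j+2$. Its sample contains full sets of generations $j$ and $j+1$. They encode pairs $(k_j,y_j)$ and $(k'_{j+1},x_{j+1})$ that are related by an edge of the automaton. Moreover, $k_H=\text{start}$.

Since $|U_j|<2\ell$, any two of the opponent's full sets of generation $j$ intersect. Hence $k'_j=k_j$. Likewise, the sample of the final $Y$ shows that $k'_{n^*-L}=\text{accept}$. We have obtained a computation.

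Consider the two sets encoding $x_j$ and $y_j$. Their symmetric difference has size at most $2(1+\mu_j)$. If $\mu_j=0$, their letter counts are equal. Otherwise one set would exceed the other in both copies of some index, giving $|U_j|\ge\ell+2$. In all cases, then, $\ell\,|x_j-y_j|_1\le4\mu_j$.

The total noise is thus at most $32(L+4)\mu/\ell=96\,q(L+4)\theta<\nu$, a contradiction. □

### 5.5 Undecidability

**Theorem 5.8** *Fix a rational $\rho>1$, and let $m=\lfloor\rho s\rfloor$. There are a constant $c>0$ and a computable sequence of symmetric games $G_e$, all of the same size and with rational payoffs, with the following properties. For each $e$ and all sufficiently large $s$, the only closed classes are two conventions $A$ and $B$, and:*

*(a) if the machine halts on $e$, then $B$ is the unique stochastically stable state, and $I(A)\ge cs$;*

*(b) otherwise, $A$ is the unique stochastically stable state, and $I(B)\ge cs$.*

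*Hence it is undecidable which convention is selected for all large $s$.*

**Proof 5.8** Apply the construction to the automaton of Lemma 5.1, with $\nu=1/6$. By Lemmas 3.1 and 5.3, one convention has potential 0, and
$$I(B)-I(A)=r(A,B)-\lceil5\theta s/2\rceil.$$
If the machine halts, Lemmas 5.1(a) and 5.4 give $r(A,B)\le2\theta s+O(1)$. Otherwise, Lemmas 5.1(b) and 5.7 give $r(A,B)\ge3\theta s$. Take $c=\theta/3$. Uniqueness follows because the stochastically stable distribution is supported on closed classes. □

In particular, no computable function of the game bounds how large $s$ must be before the selection settles. Also, $\rho$ is exceptional for some $G_e$, since otherwise Algorithm 1 with $\xi<c$ would decide halting.

**Theorem 5.9** *Fix a rational $\rho>1$. Given a game, a convention, and $s$ in unary, deciding whether the convention is stochastically stable for $m=\lfloor\rho s\rfloor$ is PSPACE-complete.*

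**Proof 5.9** The entries of $v_\epsilon$ are proportional to the diagonal cofactors of the identity minus the transition matrix. That matrix has exponential size, and its entries are polynomials in $\epsilon$ computable in polynomial space. Determinants of matrices of univariate integer polynomials are computable in space polylogarithmic in the input size (Borodin, Cook and Pippenger, 1983). So the lowest degrees of the cofactors can be compared in polynomial space.

For hardness, take a deterministic Turing machine with $n$ binary tape cells. Store each cell in a register as $0$ or $1/n$. Store the machine state, head position and last symbol read in the control state. The first edge writes the input. Each edge simulating a move tests the scanned register for equality with $0$ or $1/n$, rewrites it, and copies the others.

Noise below $1/n$ cannot falsify a test. So there is an exact computation if the machine accepts, and otherwise every computation has noise at least $\nu=1/n$. Choose $s\ge100/\theta$ to be a multiple of $2qn$, with $s=O(n)$. By Lemmas 5.3, 5.4 and 5.7, $B$ is stochastically stable iff the machine accepts. □

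## 6 Best-Response Learning in Large Populations

The same tools apply to the following standard form of the model of Kandori, Mailath and Rob (1993). A population of $n$ agents plays a symmetric game, and the state counts the agents using each action. In each period, each agent independently revises with a fixed probability in $(0,1)$. A revising agent chooses uniformly among the best responses to the whole population's distribution. Each agent then mutates to a uniformly random action with probability $\epsilon$. Resistance now counts mutations, and Lemma 3.1 holds unchanged.

**Theorem 6.1** *In this model, Theorem 5.8 holds with the population size $n$ in place of $s$.*

**Proof 6.1** Use the automaton of Lemma 5.1, with $q=3$ and $\theta=1/200$. A nonspecial letter now consists of a label in $\mathbb Z_4$, a control state and an index. The value of register $i\ge1$ in a label is three times the weight of its index $i$.

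The first rule permits blanks and seeds, and demands weight at least $\theta$ on seeds. It outputs the letters with label 0 and control state start, and those with label 1 and control state hub.

There is one further rule for each label $h$ and edge $(k,k')$. It permits blanks, label $h$ with control state $k$, and label $h+1$ with control state $k'$. It demands that their registers be related by $Q_{kk'}$, and that
$$\tfrac13\le\sigma(\text{label }h+1)\le\sigma(\text{label }h)\le\tfrac13+\theta.$$
It outputs all letters with label $h+2$, and also $Y$ if $k'=\text{accept}$. This list is separated, so Lemma 5.2 gives a game.

From any state, all agents can switch at once to a blank action or to $B$. So the states in which all play $A$ or all play $B$ are the only closed classes. By Lemma 5.2, $r(B,A)=\lceil5\theta n/2\rceil$.

If the machine halts, then $r(A,B)\le\lceil\theta n\rceil$ for large $n$. Indeed, after that many mutations to seed, two groups of $\lceil n/3\rceil$ agents encode the first two configurations, and the rest display blank. The group holding the older configuration then repeatedly switches to the next one. Finally, all agents switch to $Y$, and then to $B$.

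Conversely, take a path from $A$ to $B$ with fewer than $3\theta n$ mutations. It must visit the polytope of a rule that outputs $Y$. List its visits to rule polytopes up to that point. The earliest is to the first rule, since mutations alone cannot create weight $1/3$. Discard all visits up to and including the last visit to the first rule.

The next visit has labels $0,1$, with control states start and hub. Between consecutive visits, a nonspecial letter that is not output by the earlier rule gains weight only by mutation. So each visit either keeps the same two labels or advances them by one, and surviving labels keep their control states.

Read $x_j$ when a label first serves as the newer label, and $y_j$ when it next serves as the older one. This gives a computation. Between the two readings, the label gains weight only by mutation, so these gains total less than $3\theta$. At the second reading, the next label weighs no more than this one. Since weights at visits lie in $[\frac13,\frac13+\theta]$, the losses total at most $\theta$ plus the gains.

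The noise is therefore at most $3(3\theta+4\theta)<1/6$, so the machine halts. Thus $r(A,B)\ge3\theta n$ if the machine does not halt, and we conclude as in Proof 5.8. □

## 7 Discussion

Theorem 4.4 identifies the selected convention whenever every action outside it has positive limiting potential. In that case, Algorithm 1 with a small enough tolerance certifies the selection for infinitely many $(m,s)$ at once. When limiting potentials tie, the theorem does not determine how probability is divided. An exact algorithm, such as that of Wicks and Greenwald, is then needed for each $(m,s)$. By Theorem 5.9, no such algorithm runs in time polynomial in the size of the game and the memory, unless P = PSPACE.

The games of Sections 5 and 6 are large and have payoff ties. In Young's model, ties alone do not cause the undecidability: Theorem 4.4 applies to the very same games, along regular sample sizes, at all but countably many ratios.

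## 8 Summary and Future Work

We have shown that adaptive learning has a computable large-memory limit in every two-player game, outside a countable set of sampling ratios. At any prescribed rational ratio greater than 1, and also in the large-population model, equilibrium selection by stochastic stability is undecidable. In those settings, no computable criterion can play for general games the role that risk dominance plays for $2\times2$ games.

Two questions remain open. Is selection at a fixed ratio decidable for nondegenerate games, or for games with identical interests? And does a large-memory limit exist under complete sampling, $m=s$, where there is no spare memory for the stretching construction to use?
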